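\documentclass[12pt, a4paper]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\Sz{{\rm Sz}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Minimal normal subgroups of point regular groups]{On the minimal normal subgroups of a point regular group of a generalized quadrangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Swartz proved that every minimal normal subgroup of a point regular group of a generalized quadrangle is abelian when the order of the quadrangle is $(u^2,u^3)$ with $u>1$, or $(s,s)$ with $s$ odd and $s+1$ coprime to $3$. We give a short proof of this theorem by counting the elements of orders $2$ and $4$ in the simple factors of a nonabelian minimal normal subgroup. The same tools quickly recover the known results on groups that are regular on both points and lines.
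\end{abstract}

\maketitle

\section{Introduction}

Let $s$ and $t$ be positive integers. A \textit{generalized quadrangle} of \textit{order} $(s,t)$ is a finite point-line geometry with $s+1$ points on each line and $t+1$ lines on each point, in which two lines share at most one point and each point off a line is collinear with exactly one point of that line. It is \textit{thick} if $s,t>1$, and it has \textit{order $s$} if $s=t$. A group of automorphisms is \textit{point regular} if it is transitive on points and none of its nonidentity elements fixes a point.

The study of point regular groups began with Ghinelli \cite{ghinelli}, who conjectured that there are none when $s=t$ is even. Yoshiara \cite{yoshiara} derived general restrictions from a congruence of Benson \cite{benson} and used them to exclude thick quadrangles of order $(t^2,t)$. Ghinelli's conjecture was later proved by Feng \cite{feng} and, independently, by Ott, whose character theoretic method is described and extended by Nelson and Swartz in \cite{NS}. This paper concerns the following theorem of Swartz \cite[Theorem 1.5]{swartz}.

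\begin{thm}
\label{thm:main}
Let $G$ be a point regular group of a generalized quadrangle whose order is either $(s,s)$, with $s$ odd and $s+1$ coprime to $3$, or $(u^2,u^3)$, with $u>1$. Then every minimal normal subgroup of $G$ is abelian.
\end{thm}

The only earlier proof we know of is the original one, and ours starts in the same way: $|G|$ is coprime to $3$, so a nonabelian minimal normal subgroup $N$ is a direct power of a Suzuki group, and the order of a Sylow $2$-subgroup of $N$ bounds $s$ or $u$ from below. For order $s$, the argument of \cite{swartz} goes on to show that $N$ is simple, that $N$ is unique, that $s+1$ is not a power of $2$, and, by way of the generalized Fitting subgroup, that $|C_G(N)|\le 2$. It ends with a bound on the outer automorphism group of $N$. For order $(u^2,u^3)$, there is another reduction to simple $N$ and a separate treatment of the case in which $u+1$ is a power of $2$.

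None of these further steps is needed here. Let $\nu$ be the total number of involutions in the simple factors of $N$. We show that $(s^2+1)/2$ divides $\nu$ in the first case and that $\nu>u^2$ in the second. A single inequality shows that $\nu$ is too small for either.

The divisibility comes from the fact that Benson's congruence is an equality for elements of suitable prime order (Lemma \ref{lem:benson} (iii)). We do not claim this fact as new. The idea of working at primes not dividing $s+t$ is Ott's, and in \cite[Section 3]{NS} it is used, through representations over local rings, to find how partial difference sets meet conjugacy classes. We prove what we need by a direct count.

Section \ref{sect:background} contains the lemmas on groups and on quadrangles. The two halves of Theorem \ref{thm:main} are proved in Sections \ref{sect:s} and \ref{sect:u}. In Section \ref{sect:lines}, which is not needed for Theorem \ref{thm:main}, we recover the theorem of Feng and Ott and the other three theorems stated in the introduction of \cite{swartz}.

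\section{Background}
\label{sect:background}

\subsection{Group theory}

We write $x^G$ for the conjugacy class of $x$ in $G$ and $C_G(x)$ for its centralizer. A \textit{four-group} is a noncyclic group of order $4$. The following standard facts, the first of which is also the starting point of \cite{swartz}, are all that the proof of Theorem \ref{thm:main} requires about simple groups.

\begin{lem}
\label{lem:suz}
The following hold.
\begin{itemize}
\item[(i)] \cite[Chapter II, Corollary 7.3]{glauberman} A nonabelian finite simple group of order coprime to $3$ is a Suzuki group $\Sz(q)$, where $q=2^{2e+1}\ge 8$.
\item[(ii)] \cite{suzuki}, \cite[Chapter XI, \S 3]{HB} The group $\Sz(q)$ has $q^2+1$ Sylow $2$-subgroups, any two of which meet trivially. Each has order $q^2$ and exponent $4$, and its involutions together with the identity form a subgroup of order $q$.
\end{itemize}
\end{lem}

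Thus $\Sz(q)$ contains a four-group, has $(q-1)(q^2+1)$ involutions, and has $q$ times as many elements of order $4$.

\begin{lem}
\label{lem:count}
Let $G$ be a group of order $(w+1)(w^2+1)c$, where $w$ and $c$ are positive integers and $c$ is odd. Suppose that $|G|$ is coprime to $3$ and that $G$ has a nonabelian minimal normal subgroup $N$. Let $X$ be the union of the simple direct factors of $N$, and let $\nu$ be the number of involutions in $X$. Then:
\begin{itemize}
\item[(i)] $X$ is a union of conjugacy classes of $G$ and contains a four-group;
\item[(ii)] the number of elements of order $4$ in $X$ is $\nu$ times a power of $2$;
\item[(iii)] $0<\nu<(w^2+1)/2$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem:suz} (i), $N\cong\Sz(q)^m$ for some $q\ge 8$ and $m\ge1$. The simple factors meet trivially and are permuted by $G$. Hence Lemma \ref{lem:suz} (ii) gives (i), (ii), and $\nu=m(q-1)(q^2+1)$.

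Put $k=q^m\ge 8$, so that $k^2$ is a power of $2$ dividing $|G|$. Then $w$ is odd, so $w^2+1\equiv 2\pmod 4$, and therefore $k^2$ divides $2(w+1)$. Since $k-1\ge m(q-1)$ and $k\ge q$,
\[
w^2+1\ \ge\ \left(\frac{k^2}{2}-1\right)^2+1\ \ge\ 2k^3-k^2+2\ >\ 2(k-1)(k^2+1)\ \ge\ 2\nu. \qedhere
\]
\end{proof}

\subsection{Generalized quadrangles}

In this subsection $G$ is a point regular group of a generalized quadrangle of order $(s,t)$. Write $P\sim Q$ if $P$ and $Q$ are distinct collinear points. There are $|G|=(s+1)(st+1)$ points, and the adjacency matrix $A$ of the relation $\sim$ has the eigenvalue $s(t+1)$ on the constant vectors and the eigenvalues $s-1$ and $-t-1$ on their orthogonal complement \cite[1.2.1 and the proof of 1.2.2]{fgq}. For $g\in G$, let $d(g)$ be the number of points $P$ with $P\sim P^g$.

Parts (i) and (ii) of the next lemma are well known; see \cite{benson} and \cite[Lemma 3]{yoshiara}. Part (iii) is an instance of the vanishing of projective characters on $r$-singular elements. We prove it by a variant of the rotation argument familiar from Fermat's little theorem and from the study of idempotents in group rings.

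\begin{lem}
\label{lem:benson}
Let $1\neq g\in G$. Then:
\begin{itemize}
\item[(i)] $|C_G(g)|$ divides $d(g)$;
\item[(ii)] $d(g)\equiv st+1\pmod{s+t}$;
\item[(iii)] if the order of $g$ is a prime $r$ not dividing $(s+1)(s+t)$, then $d(g)=st+1$.
\end{itemize}
\end{lem}

\begin{proof}
The group $C_G(g)$ permutes the points counted by $d(g)$ with trivial stabilizers, which gives (i).

Let $J$ be the all-ones matrix. Evaluating on the three eigenspaces of $A$, we see that
\[
E=\frac{1}{s+t}\left((s-1)I-A+\frac{1}{s+1}J\right)
\]
is the projection onto the eigenspace for $-t-1$. Its entries satisfy $E(P^g,Q^g)=E(P,Q)$. Since $g$ fixes no point, the trace of $g$ on this eigenspace is
\[
\tau=\sum_P E(P,P^g)=\frac{st+1-d(g)}{s+t}.
\]
This rational number is a sum of roots of unity, so it is an integer. This proves (ii).

For (iii), let $n>1$ be any power of $r$. As $E=E^n$,
\[
\tau=\sum_{(P_1,\dots,P_n)}E(P_1,P_2)\cdots E(P_{n-1},P_n)\,E(P_n,P_1^g),
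\]
where the sum is over all $n$-tuples of points. The summand is unchanged by the permutation
\[
\sigma\colon (P_1,\dots,P_n)\mapsto(P_2,\dots,P_n,P_1^g).
\]
Now $\sigma^n$ applies $g$ to every coordinate, so $\sigma^{rn}=1$ while $\sigma^n$ fixes no tuple. Because $rn$ is a power of $r$, every orbit of $\sigma$ has length exactly $rn$. The entries of $E$ have denominators coprime to $r$, so the integer $\tau$ is divisible by $rn$. Since $n$ may be arbitrarily large, $\tau=0$.
\end{proof}

We also need an observation from \cite{yoshiara}.

\begin{lem}
\label{lem:line}
Let $H$ be a nontrivial subgroup of $G$. If there is a point $P$ with $P\sim P^h$ for all $1\neq h\in H$, then $|H|$ divides $s+1$.
\end{lem}

\begin{proof}
The points of the orbit $P^H$ are pairwise collinear. A generalized quadrangle has no triangles, so they lie on a unique line. Then $H$ permutes the $s+1$ points of this line with trivial stabilizers.
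\end{proof}

\section{Generalized quadrangles of odd order $s$ with a point regular group}
\label{sect:s}

\begin{thm}
\label{thm:s}
Let $G$ be a point regular group of a generalized quadrangle of order $s$, where $s$ is odd and $s+1$ is coprime to $3$. Then every minimal normal subgroup of $G$ is abelian.
\end{thm}

\begin{proof}
We have $|G|=(s+1)(s^2+1)$. The number $a=(s^2+1)/2$ is odd and coprime to $s(s+1)$. If $x\in G$ has prime order dividing $a$, then $|C_G(x)|$ divides $s^2+1=2a$ by Lemma \ref{lem:benson} (i) and (iii), so $x$ commutes with no element of order $4$. Hence, if $y\in G$ has order $4$, then $|C_G(y)|$ is coprime to $a$ by Cauchy's theorem, and so $a$ divides $|y^G|$.

Suppose that $G$ has a nonabelian minimal normal subgroup. Since $3$ never divides $s^2+1$, Lemma \ref{lem:count} applies with $w=s$ and $c=1$. The elements of order $4$ in $X$ form a union of conjugacy classes, so their number is a multiple of $a$. This number is $\nu$ times a power of $2$, and therefore $a$ divides $\nu$. But $0<\nu<a$, a contradiction.
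\end{proof}

\section{Generalized quadrangles of order $(u^2,u^3)$ with a point regular group}
\label{sect:u}

The exclusion of the prime $3$ and the class size estimate below follow \cite{yoshiara} and \cite{swartz}. The saving comes from applying the estimate to a suitable involution instead of an element of order $4$.

\begin{thm}
\label{thm:u}
Let $G$ be a point regular group of a generalized quadrangle of order $(u^2,u^3)$, where $u>1$. Then every minimal normal subgroup of $G$ is abelian.
\end{thm}

\begin{proof}
We have $|G|=(u^2+1)(u^5+1)$, so Lemma \ref{lem:benson} (ii) gives
\begin{equation}
\label{eq:u}
d(g)\equiv 1\equiv |G| \pmod{u^2}\qquad\text{for all } 1\neq g\in G.
\end{equation}
In particular, $d(g)>0$. If $g$ had order $3$, then some point $P$ would be collinear with $P^g$, and hence also with $P^{g^{-1}}$. By Lemma \ref{lem:line}, $3$ would divide $u^2+1$, which is impossible. So $|G|$ is coprime to $3$.

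Suppose that $G$ has a nonabelian minimal normal subgroup. Apply Lemma \ref{lem:count} with $w=u$ and the odd number $c=u^4-u^3+u^2-u+1$, and take a four-group $H\subseteq X$. Since $4$ does not divide $u^2+1$, Lemma \ref{lem:line} shows that $d(z)<|G|$ for some involution $z\in H$. By \eqref{eq:u} and Lemma \ref{lem:benson} (i), the positive integer $|G|-d(z)$ is divisible by the coprime numbers $u^2$ and $|C_G(z)|$. Thus $u^2|C_G(z)|\le|G|$, and
\[
u^2\le |z^G|\le \nu<\frac{u^2+1}{2},
\]
a contradiction.
\end{proof}

Theorems \ref{thm:s} and \ref{thm:u} together prove Theorem \ref{thm:main}.

\section{Generalized quadrangles with a group regular on both points and lines}
\label{sect:lines}

Lemma \ref{lem:benson} also yields the theorem of Feng \cite[Theorem 1.2]{feng} and Ott.

\begin{thm}
\label{thm:even}
A generalized quadrangle of even order $s$ has no point regular group.
\end{thm}

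\begin{proof}
Such a group $G$ has order $(s+1)(s^2+1)$, and the two factors are odd and coprime. By Lemma \ref{lem:benson} (i) and (iii), if $x\in G$ has prime order dividing $s^2+1$, then $|C_G(x)|$ divides $s^2+1$, and so $s+1$ divides $|x^G|$. An element $y$ of prime order dividing $s+1$ commutes with no such $x$, and so $s^2+1$ divides $|y^G|$.

Groups of odd order are solvable \cite{FT}, so $G$ has an elementary abelian normal $p$-subgroup $V\neq1$. If $p$ divided $s+1$, then $|V|\le s+1$, and $V$ could not contain a class of size at least $s^2+1$. Hence $|V|$ divides $s^2+1$, and summing the class sizes in $V$ gives $|V|\equiv1\pmod{s+1}$. The positive integer $(s^2+1)/|V|$ is then less than $s+1$ and congruent to $2$ modulo $s+1$. It therefore equals $2$, although $s^2+1$ is odd.
\end{proof}

As Feng notes, Theorem \ref{thm:even} has the following consequence, which is \cite[Conjecture 1.4]{swartz}. It contains \cite[Theorems 1.2 and 1.3]{swartz}, on polarities and on the structure of the group, because it shows that their hypotheses are never met.

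\begin{cor}
No thick generalized quadrangle has a group of automorphisms that is regular on both points and lines.
\end{cor}

\begin{proof}
The numbers $(s+1)(st+1)$ of points and $(t+1)(st+1)$ of lines would be equal, so $s=t>1$. By Theorem \ref{thm:even}, $s$ is odd, so the group contains an involution $z$. Lemma \ref{lem:benson} (ii) gives $d(z)\equiv1\pmod s$. Hence $z$ interchanges two collinear points and fixes the line through them, a contradiction.
\end{proof}

Finally, we verify the characterization in \cite[Theorem 1.1]{swartz}, using the construction given there.

\begin{prop}
A group $G$ acts regularly on both the points and the lines of some generalized quadrangle of order $s$ if and only if it has a subset $\Sigma=\{g_0=1,g_1,\dots,g_s\}$ of size $s+1$ such that the products $g_ig_j^{-1}g_k$ with $i\neq j$ and $j\neq k$ represent each element of $G\setminus\Sigma$ exactly once and no element of $\Sigma$.
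\end{prop}

\begin{proof}
Given any subset $\Sigma=\{g_0=1,\dots,g_s\}$ of size $s+1$, take points $P_x$ and lines $\ell_y$ for $x,y\in G$, with $P_x$ on $\ell_y$ when $x\in\Sigma y$. This geometry has $s+1$ points on each line and $s+1$ lines on each point, and $G$ acts regularly on both by right multiplication. Every geometry with such an action arises in this way, by taking any incident pair as $P_1$ and $\ell_1$.

In the incidence graph, the walks of length $3$ that start at $\ell_1$ and do not backtrack are
\[
\ell_1,\quad P_{g_k},\quad \ell_{g_j^{-1}g_k},\quad P_{g_ig_j^{-1}g_k}\qquad(i\neq j,\ j\neq k).
\]
As $G$ is transitive on lines, the two quadrangle axioms say precisely that none of these walks ends at a point of $\ell_1$ and that exactly one ends at each point off $\ell_1$.
\end{proof}

\end{document}
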